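\documentclass{amsart}
\usepackage{amssymb}
\title[Zero mean curvature hypersurfaces]{Zero mean curvature hypersurfaces
in Lorentz-Minkowski space which change type along an entire light-like line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{abstract}
Real analytic zero mean curvature hypersurfaces in $\R^{n+1}_1$ which change
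type along a light-like line have so far been constructed only near that line.
For every $n\ge3$, we construct properly embedded ones, diffeomorphic to $\R^n$.
We determine all the signatures that an entire line of degenerate light-like
points can have. We also prove that, on a properly immersed real analytic zero
mean curvature hypersurface, type change at degenerate points occurs only in
codimension at least two, and that this bound is sharp. Finally, we give entire
graphs of mixed type in $\R^4_1$ which are not cylinders, and answer a question
of Akamine, Honda, Umehara and Yamada on entire graphs in all dimensions.
\end{abstract}
\maketitle

\section*{Introduction}
The graph $t=f(x_1,\dots,x_n)$ in the Lorentz-Minkowski space $\R^{n+1}_1$
has zero mean curvature if
\begin{equation}\tag{$*$}\label{zm}
 (1-|\nabla f|^2)\Delta f+\sum_{i,j=1}^n f_{x_i}f_{x_j}f_{x_ix_j}=0 .
\end{equation}
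Calabi \cite{C} and Cheng and Yau \cite{CY} proved that the space-like entire
solutions are affine. Other solutions can \emph{change type} at a point, in
the sense that every neighborhood of the point contains both space-like and
time-like points. By Klyachin \cite{Kl} for $n=2$, and by Umehara and Yamada
\cite{UY2} in general, a light-like point is one of the following:
\begin{itemize}
\item a \emph{non-degenerate} point, where the differential of
 $1-|\nabla f|^2$ is non-zero and the type always changes, or
\item a \emph{degenerate} point, which lies on a light-like line segment
 consisting of degenerate points.
\end{itemize}

For $n=2$, many entire graphs with type change of the first kind are known
(cf.\ \cite{K}, \cite{Haw} and \cite{KU}). The first surfaces with type change
of the second kind were found by Fujimori, Kim, Koh, Rossman, Shin, Umehara,
Yamada and Yang \cite{OJM}, as convergent power series. Cylinders over them
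change type across an $(n-1)$-dimensional light-like plane in $\R^{n+1}_1$.
General local existence theorems were then proved in \cite{UY1} and \cite{UY2},
and explicit maps were given in \cite{HK}. Akamine, Umehara and Yamada
\cite{AUY2} extended the surfaces of \cite{OJM} along the whole light-like line,
but the extensions are not proper. They also asked whether an entire graph of
mixed type in $\R^3_1$ can have degenerate points \cite[Question~2]{AUY1}.
To our knowledge, no properly immersed real analytic zero mean curvature
hypersurface, of any dimension, was known to change type at a degenerate point.

In this paper, we show that such hypersurfaces exist for all $n\ge3$. They are
entire graphs over a light-like hyperplane. The simplest one is
\begin{equation}\tag{$**$}\label{hel}
 t-y=(x_1^2-x_2^2)\cos\sqrt2(t+y)+2x_1x_2\sin\sqrt2(t+y)
\end{equation}
in $(\R^4_1;t,y,x_1,x_2)$. The reason for their existence is that, for
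$n\ge3$, the space-like and time-like directions can rotate about the line.
We determine all possible numbers of such directions. We also show that the
set of degenerate points of type change on a properly immersed real analytic
zero mean curvature hypersurface can have each dimension $1,\dots,n-2$, but never $n-1$.

In Section~\ref{sec:main}, we state the main theorem and reduce it to two
propositions, which are proved in Sections~\ref{sec:exist}
and~\ref{sec:nonexist}. Section~\ref{sec:entire} concerns entire solutions of
\eqref{zm}. There we construct solutions of mixed type which are not cylinders
over surfaces. We also prove that a non-affine smooth entire solution with a
space-like point has a non-degenerate light-like point. This was shown for
$n=2$ in \cite{AUY1} and left open for $n\ge3$ in \cite{AHUY}.

\section{The Main Theorem}\label{sec:main}
Let $n\ge2$ and $m:=n-1$. We write the points of $\R^{n+1}_1$ as $(t,y,x)$
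with $x\in\R^m$, and set
\[
 u:=\frac{t+y}{\sqrt2},\qquad v:=\frac{t-y}{\sqrt2},
\]
so that the metric is $-2\,du\,dv+|dx|^2$.
Let $M$ be an immersed hypersurface of class $C^3$, locally given by $\Phi=0$
with $d\Phi\ne0$. Let $N$ be the Lorentzian gradient of $\Phi$ and $\Box\Phi$
its divergence. Then $M$ has \emph{zero mean curvature} if
\[
 \langle N,N\rangle\,\Box\Phi-\operatorname{Hess}\Phi(N,N)=0\quad\text{on }M.
\]
For $\Phi=t-f$, this is \eqref{zm}. The function
$W:=\langle N,N\rangle|_M$ is well defined up to a positive factor. It is
negative at space-like points and positive at time-like points, and the
degenerate points are those where $W=0$ and $dW=0$.

We say that a degenerate point has \emph{signature} $(p,q)$ if the Hessian of
$W$ there has $p$ positive and $q$ negative eigenvalues. If $p,q\ge1$, then
$M$ changes type at the point. For $n=2$, the signature records the sign of
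the characteristic introduced in \cite{CR}. A complete light-like line on $M$
consisting of degenerate points is called an \emph{entire degenerate line}.

After an isometry, a given light-like point is the origin and has tangent
hyperplane $\{v=0\}$. Then $M$ is locally a graph $v=F(u,x)$. Taking
$\Phi=v-F$, we find that the zero mean curvature equation is
\begin{equation}\label{eq:W}
 W_u+\nabla F\cdot\nabla W=2W\Delta F,\qquad W=2F_u+|\nabla F|^2,
\end{equation}
where $\nabla$ and $\Delta$ act on $x$. For $W>0$, this is the description of
relativistic membranes as a Chaplygin gas, due to Bordemann and Hoppe \cite{BH}.
We use it for both signs of $W$. Define $X(u,a)$ by
\[
 X_u=\nabla F(u,X),\qquad X(0,a)=a,
\]
and set $J:=\det\partial X$ and $Q(a):=W(0,a)$, where $\partial X$ is the
Jacobian matrix in $a$. Since $J_u=J\Delta F$, equation \eqref{eq:W} gives
\begin{equation}\label{eq:JQ}
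 W(u,X(u,a))=J(u,a)^2Q(a).
\end{equation}
Moreover $X_{uu}=\frac12(\nabla W)(u,X)$, and hence
\begin{equation}\label{eq:X}
 X_{uu}=\cof(\partial X)\Bigl(Q\,\nabla_aJ+\frac12J\,\nabla_aQ\Bigr).
\end{equation}
Here $\cof A$ is the cofactor matrix, which is $(\det A)A^{-T}$ for
invertible $A$.

Suppose that the origin is degenerate. Then $Q(0)=0$ and $\nabla Q(0)=0$,
so $X(u,0)=0$ by \eqref{eq:X}. Thus $\nabla F$ vanishes along the $u$-axis,
and so do $W$, $F_u$ and $F$ by \eqref{eq:JQ}. We set
\[
 A(u):=\partial X(u,0),\qquad S(u):=\nabla^2F(u,0),\qquad
 C:=\tfrac12\nabla^2Q(0).
\]
Then $A'=SA$, where $'=d/du$. Expanding \eqref{eq:JQ} to second order in $a$,
we get $\nabla W(u,0)=0$ and
\begin{equation}\label{eq:P}
 \tfrac12\nabla^2W(u,0)=S'+S^2=A''A^{-1}=(\det A)^2A^{-T}CA^{-1}.
\end{equation}
This recovers the line theorem of \cite{Kl} and \cite{UY2}, and shows that the
signature is constant along the line. If $M$ is properly immersed, each finite
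end of such a segment converges on $M$ to a degenerate point, where the
argument applies again. So in that case every degenerate point lies on an
entire degenerate line.

\begin{lemma}\label{lem:ric}
If an entire degenerate line has signature $(0,q)$, then $q=0$, and $M$ has
second order contact with its tangent hyperplane at each point of the line.
\end{lemma}
\begin{proof}
We may assume that the line is the $u$-axis. The tangent hyperplane is
$\{v=0\}$ all along it, so $S$ is defined on $\R$, and $S'+S^2\le0$.
The function $\tau:=\tr S$ satisfies $\tau'\le-\tr S^2\le-\tau^2/m$ on $\R$.
If $\tau$ were non-zero at some point, it would blow up in finite forward or
backward time. Thus $\tau=0$ and $S=0$, and the assertion follows.
\end{proof}

Let $Z_M$ be the set of degenerate points in the closure of the space-like part
of $M$. It contains all degenerate points at which $M$ changes type.
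If $M$ is real analytic, then $Z_M$ is semianalytic, and so is a locally finite
union of real analytic submanifolds. Our main result is the following:

\begin{theorem}\label{thm:main}
Let $p,q\ge0$ be integers such that $p+q\le n-1$.
\begin{enumerate}
\item If $p\ge1$ or $q=0$, then $\R^{n+1}_1$ contains a properly embedded real
 analytic zero mean curvature hypersurface with an entire degenerate line of
 signature $(p,q)$. It can be taken to be an entire graph $v=F(u,x)$, where
 $F(u,\cdot)$ is a quadratic form of the first $p+q$ variables.
\item If $p=0$ and $q\ge1$, then no zero mean curvature hypersurface of
 class $C^3$ has an entire degenerate line of signature $(p,q)$.
\item Every properly immersed real analytic zero mean curvature hypersurface
 $M$ in $\R^{n+1}_1$ satisfies $\dim Z_M\le n-2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $n\ge3$ and $1\le d\le n-2$. There is a properly embedded real analytic
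zero mean curvature hypersurface in $\R^{n+1}_1$, diffeomorphic to $\R^n$,
whose degenerate points form a $d$-dimensional light-like plane, and which
changes type at each of them. For $d=1$, it is not a cylinder.
No such hypersurface exists for $d=n-1$.
\end{corollary}
\begin{proof}
Apply (1) with $p,q\ge1$ and $p+q=n-d$. Then $W(u,\cdot)$ is a non-degenerate
indefinite quadratic form of $x_1,\dots,x_{n-d}$, which gives the first
assertion. If $d=1$, a translation preserving the hypersurface must preserve
the $u$-axis. So for a cylinder we would have $F_u=0$ and $W\ge0$, a
contradiction. The last assertion follows from (3).
\end{proof}

In particular, the hypersurfaces of \cite[Corollary 1.2]{OJM} have no properly
immersed real analytic extensions.

Assertion (2) is contained in Lemma~\ref{lem:ric}. To prove (1), we observe
that the second order equation \eqref{eq:P} already produces exact solutions.

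\begin{lemma}\label{lem:quad}
Let $C$ be a real symmetric matrix, and let $A(u)$ $(u\in\R)$ satisfy
\begin{equation}\label{eq:A}
 A''=D\,(\cof A)\,C,\qquad D:=\det A.
\end{equation}
Suppose that $D$ never vanishes and that $A^TA'$ is symmetric at $u=0$. Then
$S:=A'A^{-1}$ is symmetric, and for each $\kappa\in\R$ the function
\[
 F(u,x):=\frac12\,x\cdot S(u)x+\kappa\int_0^uD^2\,du
\]
is a real analytic solution of \eqref{eq:W}, with
$W=D^2(a\cdot Ca+2\kappa)$, where $a:=A^{-1}x$.
\end{lemma}
\begin{proof}
Since $A^TA''=D^2C$ is symmetric, $A^TA'-A'^TA$ is constant, and so is zero.
Hence $S$ is symmetric. The formula for $W$ follows from $S'+S^2=A''A^{-1}$.
The integral curves of $\nabla F=Sx$ are $x=A(u)a$ with $a$ constant. Along
them, the derivative of $W$ is $2(D'/D)W=2W\Delta F$.
\end{proof}

Flows with linear velocity field are classical in gas dynamics
(cf.\ \cite{Dy}), and separation of variables in light-cone coordinates has been
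used for time-like membranes by Hoppe \cite{Ho}. The difficulty here is to keep
$D$ finite and non-zero on all of $\R$ when $C$ is indefinite.
For example, \eqref{hel} corresponds to
\[
 S=\sqrt2\begin{pmatrix}\cos2u&\sin2u\\ \sin2u&-\cos2u\end{pmatrix}.
\]
Here $\tr S=0$, $S^2=2I$ and $S''=-4S$. So $P:=S'+S^2$ satisfies
$P'+SP+PS=0$, which is \eqref{eq:W}. The eigenvalues of $P$ are $2\pm2\sqrt2$,
so the signature is $(1,1)$. This example is a light-like relative of the
helicoids of Choe and Hoppe \cite{CH}, and resembles the rotating hyperbolic
flows of Longuet-Higgins \cite{LH}. For arbitrary signatures, we use the following:

\begin{proposition}\label{prop:exist}
Let $m\ge2$ and $\sigma_2,\dots,\sigma_m\in\{1,-1\}$. There exist
$c,\varepsilon>0$ such that \eqref{eq:A}, with
$C=\diag(c,\varepsilon\sigma_2,\dots,\varepsilon\sigma_m)$, has a solution on
$\R$ for which $D>0$ and $A^TA'$ is symmetric.
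\end{proposition}

If $p\ge1$ and $p+q\ge2$, then (1) follows from this proposition for matrices
of size $p+q$ and Lemma~\ref{lem:quad} with $\kappa=0$, by letting $F$ be
independent of the remaining variables. The signatures $(1,0)$ and $(0,0)$
are realized by $F=x_1^2/2$ and $F=0$. Finally, (3) is equivalent to
the following:

\begin{proposition}\label{prop:nonexist}
If $M$ is a properly immersed real analytic zero mean curvature hypersurface,
then $Z_M$ contains no real analytic submanifold of dimension $n-1$.
\end{proposition}

\section{Proof of Proposition \ref{prop:exist}}\label{sec:exist}
We first find a solution for $\varepsilon=0$ such that $D$ decays rapidly as
$u\to\pm\infty$. We then show that such a solution persists for small
$\varepsilon$, by a shooting argument of Wa\.zewski type.

\subsection*{The equation for the determinant}
Let $\xi_1,\dots,\xi_m$ be the columns of $A$ and $n_1,\dots,n_m$ those of
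$\cof A$. Then \eqref{eq:A} reads
\begin{equation}\label{eq:xi}
 \xi_1''=cDn_1,\qquad \xi_j''=\varepsilon\sigma_jDn_j\quad(j\ge2).
\end{equation}
The vector $n_1$ depends only on the matrix $\Xi:=(\xi_2,\dots,\xi_m)$ and is
orthogonal to its columns. When $\Xi$ has rank $m-1$, we set
\[
 r:=|n_1|=\sqrt{\det(\Xi^T\Xi)},\qquad \nu:=n_1/r,\qquad d:=\xi_1\cdot\nu,
\]
so that $D=rd$. Suppose that $d>0$ and that $A^TA'$ is symmetric.
Set $S:=A'A^{-1}$ and $\theta:=\nu\cdot S\nu$. For $j\ge2$ we have
$\nu'\cdot\xi_j=-\nu\cdot S\xi_j$, so $S\nu=\theta\nu-\nu'$. It follows that
\begin{align*}
 d'&=\xi_1\cdot(S\nu+\nu')=\theta d,\\
 \theta'&=\nu\cdot(S'+S^2)\nu-|S\nu|^2+2\nu'\cdot S\nu
 =\nu\cdot(S'+S^2)\nu-\theta^2-3|\nu'|^2 .
\end{align*}
Since $S'+S^2=(\cof A)C(\cof A)^T$, we obtain
\begin{equation}\label{eq:d}
 d''=Vd,\qquad
 V:=cr^2+\varepsilon\sum_{j\ge2}\sigma_j(n_j\cdot\nu)^2-3|\nu'|^2 .
\end{equation}

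\subsection*{The initial data}
Let $e_1,\dots,e_m$ be the standard basis, and let $\Xi_0(u)$ be the matrix
with columns
\[
 e_1+(u-j)e_j\qquad(j=2,\dots,m).
\]
It has rank $m-1$ for each $u\in\R$, and so does $\Xi_0'$. Hence there is
$\eta>0$ such that
\begin{equation}\label{eq:eta}
 |\Xi_0(u)w|\ge2\eta(1+|u|)\,|w|\qquad(u\in\R,\ w\in\R^{m-1}).
\end{equation}
Let $r_0$ and $\nu_0$ be the values of $r$ and $\nu$ for $\Xi_0$. Then $\nu_0'$
is bounded. It does not vanish identically, since a constant $\nu_0$ would be
orthogonal to every $e_j$. For $s\in\R$, we solve \eqref{eq:xi} with
\[
 \Xi(0)=\Xi_0(0),\quad \Xi'(0)=\Xi_0'(0),\quad
 \xi_1(0)=\nu_0(0),\quad \xi_1'(0)=s\nu_0(0)-\nu_0'(0).
\]
The matrix $\Xi_0^T\Xi_0'$ is diagonal, and
$\xi_1'\cdot\xi_j=\xi_1\cdot\xi_j'$ holds at $u=0$. So $A^TA'$ is symmetric,
initially and hence for all $u$. Moreover $d(0)=1$ and $d'(0)=s$.

If $\varepsilon=0$, then $\Xi=\Xi_0$ and $V=V_c:=cr_0^2-3|\nu_0'|^2$.
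For $c>0$, we have $V_c\to\infty$ as $|u|\to\infty$. So the operator
$-d^2/du^2+V_c$ on $L^2(\R)$ has a lowest eigenvalue $\lambda(c)$, with a
positive eigenfunction. As an infimum of affine functions, $\lambda(c)$ is
concave, hence continuous. It is positive for large $c$. It is negative for
small $c$, because a sufficiently wide cut-off function $\chi$ satisfies
$\int\chi'^2<3\int|\nu_0'|^2\chi^2$.

Thus $\lambda(c_*)=0$ for some $c_*>0$. Let $d_*>0$ be the eigenfunction with
$d_*(0)=1$. It is convex for large $|u|$ and square integrable, so $d_*$ and
$d_*'$ tend to zero as $|u|\to\infty$. We set $s_*:=d_*'(0)$, and let $(c,s)$
range over the square
\[
 \Pi:=\{(c,s)\,;\,|c-c_*|+|s-s_*|\le c_*/2\}.
\]

\subsection*{The a priori estimates}
We denote by $K$ various positive constants independent of $u$, of
$\varepsilon\in[0,1]$ and of $(c,s)\in\Pi$. Suppose that
\begin{equation}\label{eq:H}
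 \|\Xi'-\Xi_0'\|\le\eta,\qquad
 \varepsilon\sum_{j\ge2}|n_j|^2\le\frac{c_*}4r^2
\end{equation}
hold on an interval containing $0$, where $\|\cdot\|$ is the operator norm.
By \eqref{eq:eta}, the singular values of $\Xi$ lie between $\eta(1+|u|)$ and
$K(1+|u|)$. So $r$ is comparable to $(1+|u|)^{m-1}$, and $|\nu'|\le K$. Hence
\[
 \frac{c_*}4r^2-K\le V\le K(1+|u|)^{2m-2}.
\]
We can therefore fix $u_0>0$ and $\Lambda>1$, independent of
$(\varepsilon,c,s)$, such that \eqref{eq:H} and \eqref{eq:d} imply
\begin{equation}\label{eq:u0}
 V\ge2\quad(|u|\ge u_0),\qquad |d|<\Lambda e^{-|u|}\quad(|u|\le u_0).
\end{equation}

Suppose in addition that
\begin{equation}\label{eq:trap}
 0<d<\Lambda e^{-|u|}
\end{equation}
on the interval. Then $|\xi_1''|=cr^2d\le K(1+|u|)^{2m-2}e^{-|u|}$. Integrating,
we get $|\xi_1'|\le K$ and $|\xi_1|\le K(1+|u|)$. Consequently, for $j\ge2$,
\[
 |n_j|\le Kr,\qquad |\xi_j''|\le\varepsilon K(1+|u|)^{2m-2}e^{-|u|}.
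\]
So there is $\varepsilon_0>0$ such that, for $0\le\varepsilon\le\varepsilon_0$,
the inequalities \eqref{eq:H} hold with their right-hand sides halved.
By continuity, \emph{as long as \eqref{eq:trap} holds, the solution continues
to exist and satisfies \eqref{eq:H}}.

\subsection*{The shooting argument}
Suppose that \eqref{eq:trap} fails for the first time at $u_1>0$. We claim that
the graph of $d$ crosses the corresponding barrier transversally. If
$d(u_1)=0$, then $d'(u_1)\ne0$ by uniqueness for the linear equation
\eqref{eq:d}. Otherwise $h:=d-\Lambda e^{-u}$ vanishes at $u_1$. Then $u_1>u_0$
and $h''(u_1)=(V-1)d>0$ by \eqref{eq:u0}. Since $h<0$ on $[0,u_1)$, we must have
$h'(u_1)>0$. This proves the claim.

Let $U^+_0$ and $U^+_1$ be the sets of
$(\varepsilon,c,s)\in[0,\varepsilon_0]\times\Pi$ for which the first exit in
$u>0$ is through the lower and the upper barrier, respectively. They are
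disjoint, and relatively open by transversality. We define $U^-_0$ and $U^-_1$
in the same way for $u<0$.

Now let $\varepsilon=0$. The function $d_*$ satisfies \eqref{eq:trap} on $\R$.
Indeed, by \eqref{eq:u0}, $d_*-\Lambda e^{-|u|}$ is negative for $|u|\le u_0$
and cannot have a non-negative local maximum elsewhere, and it tends to zero
at infinity. The Wronskian $\omega:=d'd_*-dd_*'$ satisfies
\[
 \omega(0)=s-s_*,\qquad \omega'=(c-c_*)r_0^2\,dd_* .
\]
If \eqref{eq:trap} holds for all $u\ge0$, then $d$ is eventually convex and
tends to zero, so $\omega\to0$ as $u\to\infty$.

On the closed side of $\Pi$ where $c\ge c_*$ and $s\ge s_*$, the function
$\omega$ is positive and non-decreasing for $u>0$ until an exit occurs.
So an exit does occur, and $d\ge d_*$ up to it. Thus this side lies in $U^+_1$.
On the opposite side, $\omega$ is negative and non-increasing and $d\le d_*$,
so that side lies in $U^+_0$. Reversing $u$, we see that the side where
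$c\ge c_*$ and $s\le s_*$ lies in $U^-_1$, and its opposite side lies in
$U^-_0$.

By compactness, these four inclusions remain true for some $\varepsilon>0$.
We fix it, and regard $U^\pm_i$ as open subsets of $\Pi$. The continuous
functions
\[
 h_\pm:=\dist(\,\cdot\,,\Pi\setminus U^\pm_1)
       -\dist(\,\cdot\,,\Pi\setminus U^\pm_0)
\]
are positive on $U^\pm_1$ and negative on $U^\pm_0$. So $h_+$ has opposite signs
on one pair of opposite sides of $\Pi$, and $h_-$ on the other pair. By the
Poincar\'e--Miranda theorem, they have a common zero. For this $(c,s)$, there is
no exit in either direction. Hence the solution exists on $\R$ and $D=rd>0$,
which proves Proposition~\ref{prop:exist}.

\section{Proof of Proposition \ref{prop:nonexist}}\label{sec:nonexist}
Suppose that $Z_M$ contains a real analytic submanifold $\Sigma$ of dimension
$n-1$. We will find a trajectory $u\mapsto X(u,a)$ near $\Sigma$ on which $J$
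reaches zero, and show that this is impossible on $M$.

\subsection*{The normal form}
The function $W$ does not vanish identically near $\Sigma$. Replacing $\Sigma$ by
a small connected open subset, we may write $W=h^kW_1$, where $h$ is a defining
function of $\Sigma$, $W_1$ has no zeros, and $k\ge2$. Also, $W<0$ on at least
one side of $\Sigma$. If $k=2$, the signature is $(0,1)$, contrary to
Lemma~\ref{lem:ric}. So $k\ge3$, and the same lemma shows that $M$ has second
order contact with its tangent hyperplane at each point of $\Sigma$.

In particular, this hyperplane is constant along $\Sigma$, and we may assume that
it is $\{v=0\}$. Then $F$ vanishes to order at least three on $\Sigma$, and
$\Sigma$ is a union of segments parallel to the $u$-axis. We write
$a=(a_1,\hat a)\in\R\times\R^{m-1}$. After choosing a generic point of $\Sigma$
as the origin and making an orthogonal change of $x$, we have
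\[
 Q(a)=(a_1-\gamma(\hat a))^kQ_1(a),\qquad
 F(0,a)=(a_1-\gamma(\hat a))^jF_1(a).
\]
Here $\gamma(\hat a)=O(|\hat a|^2)$, $Q_1(0)<0$, $F_1(0)\ne0$ and $j\ge3$,
except that we set $j=\infty$ if $F(0,\cdot)$ vanishes identically.

\subsection*{The rescaled equation}
Set $\ell:=\min\{k-2,\,2j-4\}\ge1$. For small $\delta>0$, we set
$T:=\delta^{-3\ell/2}$ and substitute
\[
 u=Ts,\qquad a=(\delta^3\alpha,\delta^2\beta),\qquad
 X=(\delta^3Y_1,\ \delta^2\beta+\delta^3\hat Y),\qquad
 \tilde Q:=T^2\delta^{-6}Q .
\]
Let $\tilde X:=(Y_1,\beta+\delta\hat Y)$, and let $\partial$ and $\nabla$ now act
on $(\alpha,\beta)$. Then $J=\det\partial\tilde X$, and \eqref{eq:X} becomes
\begin{equation}\label{eq:resc}
 \tilde X_{ss}=\diag(1,\delta^2,\dots,\delta^2)\cof(\partial\tilde X)
 \Bigl(\tilde Q\,\nabla J+\frac12J\,\nabla\tilde Q\Bigr).
\end{equation}
At $s=0$, we have $(Y_1,\hat Y)=(\alpha,0)$ and
$\partial_s(Y_1,\hat Y)=T\delta^{-3}(\nabla_xF)(0,a)$.
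Since $a_1-\gamma(\hat a)=\delta^3(\alpha+O(\delta))$ and
$\nabla_{\hat a}\gamma=O(\delta^2)$, it follows that
\[
 \tilde Q\to-c_1^2\alpha^{\ell+2},\qquad
 \partial_sY_1|_{s=0}\to c_2\alpha^{1+\ell/2},\qquad
 \partial_s\hat Y|_{s=0}\to0
\]
as $\delta\to0$, uniformly on compact subsets of $\C^m$. Here $c_1>0$ if
$\ell=k-2$ and $c_1=0$ otherwise, while $c_2\ne0$ if $\ell=2j-4$ and $c_2=0$
otherwise. In particular $(c_1,c_2)\ne(0,0)$.

As polynomials in the first derivatives of $Y:=(Y_1,\hat Y)$, we have
$J=\partial_\alpha Y_1+O(\delta)$, and the first row of
$\cof(\partial\tilde X)$ is $(1,0,\dots,0)+O(\delta)$. So \eqref{eq:resc} has the
form
\[
 \partial_s^2Y_1=-(c_1\alpha^{1+\ell/2}\partial_\alpha)^2Y_1+R_1,\qquad
 \partial_s^2\hat Y=\hat R.
\]
The remainder $R=(R_1,\hat R)$ is a polynomial of fixed degree in $\partial Y$
and $\partial^2Y$, and is affine in $\partial^2Y$. Its coefficients are
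holomorphic and tend to zero locally uniformly.

If $c_1=0$, we set $\mu:=\alpha$. The limit solution is then
$Y^0_1=\alpha+c_2s\alpha^{1+\ell/2}$, $\hat Y^0=0$. So $\partial_\alpha Y^0_1$ is
negative at $\mu=1$ for some $s=s_1\in\R$.

If $c_1>0$, we introduce $\mu$ by $\alpha=(c_1\ell\mu/2)^{-2/\ell}$, which is
holomorphic for $\Re\mu>0$. Then
$\partial_\mu=-c_1\alpha^{1+\ell/2}\partial_\alpha$, and the first equation
becomes $(\partial_s^2+\partial_\mu^2)Y_1=R_1$. The limit initial values of
$Y_1$ and $\partial_sY_1$ are multiples of $\mu^{-2/\ell}$ and $\mu^{-1-2/\ell}$.
So, for real $s$ and $\mu$, the limit solution is
\[
 Y^0_1=\Re\bigl(\zeta(\mu+is)^{-2/\ell}\bigr),\qquad \hat Y^0=0
\]
for some $\zeta\in\C\setminus\{0\}$. At $\mu=1$, the derivative
$\partial_\alpha Y^0_1$ is a non-zero real multiple of
$\Re(\zeta(1+is)^{-1-2/\ell})$. As $s$ ranges over $\R$, the argument of this
complex number covers an interval of length $\pi(1+2/\ell)>\pi$. Hence
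$\partial_\alpha Y^0_1$ is again negative for some $s=s_1$.

In both cases, we apply Lemma~\ref{lem:CK} of the appendix. Let $a_\delta$ be
the point corresponding to $(\mu,\beta)=(1,0)$, and let $I$ be the closed
interval between $0$ and $Ts_1$. For small $\delta$, we obtain a real analytic
solution $X$ of \eqref{eq:X} on a neighborhood of $I\times\{a_\delta\}$ such that
$J(Ts_1,a_\delta)<0$. Near $(0,a_\delta)$, it is the flow of $\nabla F$, by
uniqueness in the Cauchy-Kovalevski theorem. Since $J(0,a_\delta)=1$, the
function $J(\cdot,a_\delta)$ has a zero $u_1\in I$ nearest to $0$.

\subsection*{The contradiction}
Near $I\times\{a_\delta\}$, we define a real analytic map $\Psi$ into
$\R^{n+1}_1$ by $\Psi(u,a):=(u,v,x)$, where
\[
 v:=F(0,a)+\frac12\int_0^u(|X_u|^2+J^2Q)\,du,\qquad x:=X(u,a).
\]
Near $(0,a_\delta)$, we have $v=F(u,X)$ by \eqref{eq:JQ}. So $\Psi$ takes values
in $M$ there, and the image of $d\Psi$ lies in the kernel of
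\begin{equation}\label{eq:form}
 dv-X_u\cdot dx-\tfrac12(J^2Q-|X_u|^2)\,du .
\end{equation}
By analyticity, the latter property holds near all of $I\times\{a_\delta\}$.

We claim that $\Psi$ lifts to $M$ along $I\times\{a_\delta\}$. Suppose that it
lifts near $(u,a_\delta)$ for all $u$ from $0$ up to, but not including,
$u'\in I$. By properness, the preimage in $M$ of a small ball about
$\Psi(u',a_\delta)$ lies in finitely many disjoint embedded sheets. The lifted
path eventually stays in one of them, say $\{\Phi=0\}$ with $\Phi$ real analytic.
Then $\Phi\circ\Psi$ vanishes on an open subset of a connected neighborhood of
$(u',a_\delta)$, and hence on the whole neighborhood. So the lift extends, which
proves the claim.

Where $J\ne0$, the map $\Psi$ is an immersion, so the kernel of \eqref{eq:form}
is the tangent hyperplane of $M$. Such points are dense, so this is also true
where $J=0$. Therefore, near the lift of $(u_1,a_\delta)$, the hypersurface $M$
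is a real analytic graph $v=\tilde F(u,x)$, and $X_u=\nabla\tilde F(u,X)$. Then
$J_u=J\Delta\tilde F$ near $(u_1,a_\delta)$. A non-zero solution of this linear
equation cannot reach zero at $u_1$. This contradiction proves
Proposition~\ref{prop:nonexist}, and completes the proof of
Theorem~\ref{thm:main}.

\section{Entire graphs over space-like hyperplanes}\label{sec:entire}
As far as we know, the entire solutions of \eqref{zm} of mixed type found so far
for $n\ge3$ are cylinders over surfaces in $\R^3_1$. Lemma~\ref{lem:quad}
yields others.

\begin{theorem}\label{thm:graph}
There exist real analytic entire solutions of \eqref{zm} on $\R^3$ of mixed type
whose graphs are not cylinders. One of them has space-like part of finite
Lebesgue measure in $\R^3$. Consequently, for each $n\ge3$, there are entire
zero mean curvature graphs of mixed type in $\R^{n+1}_1$ which are not
cylinders over surfaces.
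\end{theorem}
\begin{proof}
Let $F$ be a real analytic solution of \eqref{eq:W} on $\R^3$ with $F_u\le0$.
For fixed $(y,x)$, the $t$-derivative of $v-F(u,x)$ is at least $1/\sqrt2$. So the
hypersurface $v=F$ is a real analytic entire graph $t=f(y,x)$.

Our first example is
\[
 F=x_1x_2-\frac u2x_2^2-\int_0^ue^{-s^2}ds .
\]
Here $F_u<0$, $\Delta F=-u$ and $W=w^2-2e^{-u^2}$, where $w:=x_1-ux_2$.
Since $w_u+\nabla F\cdot\nabla w=-uw$, equation \eqref{eq:W} holds, and $W$ takes
both signs. The functions $1$, $F_u$, $F_{x_1}$ and $F_{x_2}$ are linearly
independent, so the graph is not a cylinder.

For the second example, we use the fact that the system
\[
 g_1''=g_1g_2^2,\qquad g_2''=g_2g_1^2
\]
has a solution on $\R$ with $g_1,g_2>0$, proved by Berestycki, Lin, Wei and Zhao
\cite{BLWZ}. Lemma~\ref{lem:quad}, with $A=\diag(g_1,g_2)$, $C=I$ and
$\kappa=-1$, gives
\[
 F=\frac{g_1'}{2g_1}x_1^2+\frac{g_2'}{2g_2}x_2^2-\int_0^uD^2du,\qquad
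 W=D^2\Bigl(\frac{x_1^2}{g_1^2}+\frac{x_2^2}{g_2^2}-2\Bigr),
\]
where $D=g_1g_2$. Each $g_i$ is strictly convex, so it is unbounded at one end of
$\R$ at least. They cannot both be unbounded at the same end, since then
$D''\ge2D^2$ there and $D$ would blow up. So we may assume that $g_1'>0>g_2'$.

Set $E_i:=g_i^2(g_i'/g_i)'=D^2-g_i'^2$. Then $E_1'=2g_1^2g_2g_2'<0$. If $E_1$
were positive at some point, $g_1''=Dg_2$ would have a positive lower bound to
the left of that point, contradicting $g_1'>0$. Hence $E_1\le0$, and similarly
$E_2\le0$. This proves that $F_u<0$.

It also gives $D\le\min\{g_1',-g_2'\}$, so $D$ is bounded and integrable. Since
$g_1'^2+g_2'^2-D^2$ is constant, $g_1'$ and $g_2'$ are bounded. Therefore $F_u$
is bounded on $\{W<0\}$. Each section $u=\text{const.}$ of this set is an
ellipse of area $2\pi D$, and the map $(u,x)\mapsto(y,x)$ has Jacobian
$(1-F_u)/\sqrt2$. So the space-like part has finite positive measure. In
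particular, the graph is not a cylinder. The last assertion follows by taking
products with $\R^{n-3}$.
\end{proof}

The next theorem answers the question raised after Theorem~A in \cite{AHUY}.

\begin{theorem}\label{thm:nondeg}
Let $f\colon\R^n\to\R$ be a non-affine solution of \eqref{zm} of class $C^{n+1}$,
where $n\ge2$. Then each connected component of its space-like part has a
non-degenerate light-like point on its boundary.
\end{theorem}
\begin{proof}
Let $\Omega$ be such a component. By \cite{C} and \cite{CY}, we have
$\Omega\ne\R^n$. Suppose that all points of $\partial\Omega$ are degenerate.
The points of $\partial\Omega$ lying on the boundary of an open ball in $\Omega$
are dense in $\partial\Omega$. At these points, the Hessian of $|\nabla f|^2-1$
is negative semi-definite. By continuity, this holds on all of $\partial\Omega$.
So Lemma~\ref{lem:ric} gives $\nabla^2f=0$ on $\partial\Omega$.

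Let $E$ be a connected component of $\R^n\setminus\Omega$. Then
$\partial E\subset\partial\Omega$. Since $\Omega$ is connected, so is
$\R^n\setminus E$. As $\R^n$ is unicoherent, $\partial E$ is connected. By the
Morse--Sard theorem, the critical values of a $C^n$-function on $\R^n$ have
measure zero, so such a function is constant on each connected set of critical
points. Hence $\nabla f$ is a constant unit vector $w_E$ on $\partial E$.
For the same reason, $f$ agrees on $\partial E$ with an affine function $l_E$ of
gradient $w_E$.

We set $\tilde f:=f$ on $\Omega$ and $\tilde f:=l_E$ on each $E$. Then
$\tilde f=f$ on $\partial\Omega$. Let $z_0\in\partial\Omega$ and $z\in E$. The
segment from $z_0$ to $z$ meets $\partial E$ at a point $z_1$, and
\[
 \tilde f(z)=f(z_1)+\nabla f(z_1)\cdot(z-z_1)=f(z)+o(|z-z_0|)
 \qquad(z\to z_0),
\]
uniformly in $E$. Thus $\tilde f$ is differentiable everywhere, with
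$|\nabla\tilde f|\le1$, and so it is $1$-Lipschitz.

We conclude as in \cite[Lemma 1]{AHUY}, where the argument is attributed to
Bartnik. Fix $E$ and $z_0\in\partial E$. The entire degenerate line through $z_0$
projects onto $z_0+\R w_E$, which misses $\Omega$ and hence lies in $E$. So
\[
 |\tilde f(z)-f(z_0)-s|\le|z-z_0-sw_E|\qquad(z\in\R^n,\ s\in\R).
\]
Letting $s\to\pm\infty$, we get $\tilde f=l_E$ on $\R^n$. This contradicts
$|\nabla f|<1$ on $\Omega$.
\end{proof}

\begin{remark*}
The hypersurfaces of Corollary~\ref{cor:main} are entire graphs over a light-like
hyperplane, and the examples of Theorem~\ref{thm:graph} have no degenerate
points. We have not decided whether an entire graph over a \emph{space-like}
hyperplane can change type at a degenerate point when $n\ge3$.
Theorem~\ref{thm:main}\,(3) shows that, for real analytic graphs, this could
happen only in codimension at least two.
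\end{remark*}

\appendix
\section{A lemma used in the proof of Theorem~\ref{thm:main}}
We prove a long-time version of the Cauchy-Kovalevski theorem by the classical
method of weighted norms, which goes back to Nagumo.
Let $z=(\mu,\beta)$ range over $G:=\{\Re\mu>0\}\times\C^{m-1}$, and set
$z_0:=(1,0)$. Let $E=\diag(\epsilon_1,\dots,\epsilon_m)$ with
$\epsilon_i\in\{0,1\}$. For a $\C^m$-valued function $Y(s,z)$, consider
\begin{equation}\label{eq:CK}
 Y_{ss}+EY_{\mu\mu}=R_\delta(z,\partial Y,\partial^2Y),\qquad
 Y|_{s=0}=\varphi_\delta,\quad Y_s|_{s=0}=\psi_\delta,
\end{equation}
where $\partial$ denotes differentiation in $z$.

\begin{lemma}\label{lem:CK}
Let $R_\delta$ be a polynomial of fixed degree in $\partial Y$ and $\partial^2Y$
which is affine in $\partial^2Y$. Suppose that its coefficients,
$\varphi_\delta$ and $\psi_\delta$ are holomorphic near any given compact subset
of $G$ for small $\delta$, and converge locally uniformly to $0$, $\varphi_0$ and
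$\psi_0$, respectively, as $\delta\to0$. Then, for each $T_0>0$ and all small
$\delta$, problem \eqref{eq:CK} has a holomorphic solution $Y$ near
$[-T_0,T_0]\times\{z_0\}$. On this segment $\partial Y\to\partial Y^0$ uniformly,
where $Y^0$ solves $Y_{ss}+EY_{\mu\mu}=0$ with the data $\varphi_0,\psi_0$.
If the equation and the data are real for real $z$, then $Y$ is real for
real $(s,z)$ near the segment.
\end{lemma}
\begin{proof}
Fix $T_1>T_0$. For $s\in\C$ with $|\Re s|<T_1$, we set
\begin{align*}
 I_s&:=\{(1+i\theta,0)\,;\,\theta\in\R,\ |\theta|\le T_1-|\Re s|\},\\
 \rho(s,z)&:=\frac12-\frac{|s|}{4T_1}-|\Im s|-\dist(z,I_s).
\end{align*}
The open set $\mathcal O:=\{\rho>0\}$ contains $[-T_0,T_0]\times\{z_0\}$, and its
projection to $G$ is relatively compact. For $\tau\in[0,1]$ and
$\theta\in[-1,1]$, let $z_{\tau,\theta}:=(\mu+i\theta(1-\tau)s,\beta)$. Then
$\dist(z_{\tau,\theta},I_{\tau s})\le\dist(z,I_s)+(1-\tau)|\Im s|$, and so
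\begin{equation}\label{eq:rho}
 \rho(\tau s,z_{\tau,\theta})\ge\rho(s,z)+\frac{(1-\tau)|s|}{4T_1}.
\end{equation}
For a holomorphic map $g$ on $\mathcal O$, d'Alembert's formula shows that the
solution of $Y_{ss}+EY_{\mu\mu}=g$ with the data $\varphi_\delta,\psi_\delta$ is
$Y^\delta+\mathcal Kg$. Here the $i$-th components are
\begin{align*}
 Y^\delta_i&:=\frac{\varphi_{\delta,i}(z_{0,\epsilon_i})
   +\varphi_{\delta,i}(z_{0,-\epsilon_i})}2
   +\frac s2\int_{-1}^1\psi_{\delta,i}(z_{0,\epsilon_i\theta})\,d\theta,\\
 (\mathcal Kg)_i&:=\frac{s^2}2\int_0^1\!\!\int_{-1}^1
   (1-\tau)\,g_i(\tau s,z_{\tau,\epsilon_i\theta})\,d\theta\,d\tau .
\end{align*}
The first and second $z$-derivatives of $Y^\delta$ are uniformly bounded on
$\mathcal O$, and converge uniformly to those of $Y^0$.

Set $\|g\|:=\sup_{\mathcal O}\rho^{1/2}|g|$. Since $\rho$ is $1$-Lipschitz in
$z$, Cauchy's estimate gives $|\partial^kg|\le K\|g\|\rho^{-k-1/2}$ for $k=1,2$.
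Here and below, $K$ is independent of $\delta$. By \eqref{eq:rho},
\[
 |\partial^k\mathcal Kg|\le K\|g\|\int_0^{|s|}
 \lambda\Bigl(\rho+\frac{\lambda}{4T_1}\Bigr)^{-k-1/2}d\lambda .
\]
Therefore
\[
 |\partial\mathcal Kg|\le K\|g\|,\qquad
 |\partial^2\mathcal Kg|\le K\|g\|\rho^{-1/2}.
\]
As $R_\delta$ is affine in the second derivatives, the map
\[
 g\longmapsto R_\delta\bigl(z,\partial(Y^\delta+\mathcal Kg),
 \partial^2(Y^\delta+\mathcal Kg)\bigr)
\]
sends the closed unit ball of the Banach space of holomorphic maps with
$\|g\|<\infty$ into a ball of radius $o(1)$ about $0$, with Lipschitz constant
$o(1)$. For small $\delta$, it has a unique fixed point $g$ in the unit ball, and
$\|g\|\to0$. Then $Y:=Y^\delta+\mathcal Kg$ is the required solution. The last
assertion follows from the uniqueness of $g$, since $\mathcal O$ and
$\mathcal K$ are invariant under complex conjugation.
\end{proof}

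\end{document}
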